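\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{dfn}{Definition}[subsection]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{rmrk}[dfn]{Remark}
\newenvironment{pf}{\par\noindent{\it Proof :}\ }{\hfill$\square$\par\medskip}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\clb}{\mathcal{B}}
\newcommand{\clc}{\mathcal{C}}
\newcommand{\cld}{\mathcal{D}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\begin{center}
{\large\bf A Short Construction of the Baum-Connes Maps\\
for Discrete Quantum Groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Goswami and Kuku attached to a discrete quantum group $\cla$ a
directed family of $C^*$-algebras $\cle_F$. They showed that $\cla$
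acts properly and cocompactly on each $\cle_F$, obtained assembly maps
$\varinjlim KK_i^\cla(\cle_F,\IC)\to K_i(\hat\cla_r)$ which generalize
the classical ones, and proved these maps bijective when $\cla$ is
finite dimensional. We give a simpler proof of their theorem.
Properness follows from one inequality between projections. The
assembly map is compression by a cut-off projection, whose properties
come from one identity between finite sums. In the finite dimensional
case the map turns simple left modules into simple right modules, so
no orthogonality relations are needed.
\end{abstract}

\noindent{\large Key words : Assembly Map, Discrete Quantum Group,
Cut-off Projection}

\section{Introduction}

\subsection{The classical assembly map}
Let a discrete group $G$ act properly and cocompactly on a locally
compact space $X$. The assembly map
$KK_i^G(C_0(X),\IC)\to K_i(C^*_r(G))$ has two standard descriptions
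(\cite{bch}, \cite{val}, \cite{land}). In the first, one averages the
operator of a cycle and extends it to a Hilbert module made from the
compactly supported vectors. In the second, one compresses the
operator by a projection made from a cut-off function. Passing to the
limit over $X\subseteq\underline{EG}$ gives the map which Baum and
Connes conjectured to be bijective.

\subsection{The quantum version}
In \cite{GK1}, Goswami and Kuku extended the first description to
actions of a discrete quantum group $\cla$ satisfying three conditions
A1, A2, A3, which express properness and cocompactness. In \cite{GK2},
following Cuntz \cite{cuntz}, they replaced $\underline{EG}$ by a
family of universal $C^*$-algebras $\cle_F$. Their main result,
contained in \cite[5.1.3, 5.2.1, 5.2.2]{GK2}, reads as follows. All
the terms are defined below.

\medskip\noindent{\bf Main Theorem.} {\it Let $\cla$ be any discrete
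quantum group.
\begin{itemize}
\item[(a)] The natural action of $\cla$ on each $\cle_F$ satisfies A1,
A2, A3, and the resulting assembly maps define homomorphisms, for
$i=0,1$,
$$\mu_i:\varinjlim KK_i^\cla(\cle_F,\IC)\to K_i(\hat\cla),\quad
\mu_i^r:\varinjlim KK_i^\cla(\cle_F,\IC)\to K_i(\hat\cla_r).$$
\item[(b)] For $\cla=C_0(G)$, bijectivity of $\mu_0^r$ and $\mu_1^r$
is equivalent to the Baum-Connes conjecture for $G$.
\item[(c)] If $\cla$ is finite dimensional, these maps are
isomorphisms.
\end{itemize}}

Later work, such as \cite{mn} and \cite{voigt}, uses a different,
categorical formulation, and we know of no proof of this theorem other
than the original one. The remark on the dual of $SU_q(2)$ which
closes \cite{GK2} is not part of the theorem and is not treated here.

\subsection{Plan of the paper}
Sections 2 and 3 contain notation and standard facts. In Section 4 we
construct the assembly map by compression. The original construction
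proves that an averaging procedure converges, that its limit is
equivariant, properly supported and homotopic to the given operator,
and that boundedness and compactness pass to a completed module. None
of these steps is needed here: their place is taken by the algebraic
Lemma \ref{product}. We check that the resulting cycle is exactly that
of Goswami and Kuku, and then compute it for a finite dimensional
quantum group acting on $\IC$.

In Section 5 we prove the Main Theorem. We give elements of $\cle_F$ a
support in the index set of $\cla$ and show that the action translates
supports. This yields A1 and A2 together. It also supplies a square
root which is missing from the original verification of A3 (Remark
\ref{root}).

Several ideas are borrowed. The cut-off projection is classical, and
the form used here is modelled on the factorization of descent in
\cite{land}, attributed there to Higson. Descent and Green-Julg
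theorems for quantum groups are found in \cite{bs} and \cite{ver}; we
do not invoke them. The map $\Sigma$ of Proposition \ref{same} and the
straight-line homotopy in Theorem \ref{finite} come from \cite{GK2}.
No theorem of \cite{GK1} or \cite{GK2} is assumed. Part (b), and only
that part, rests on a theorem of Cuntz, just as in \cite{GK2}; we
claim no simplification there.

\section{Notes on notation}

\subsection{Families and finite supports}
Let $\cla_0=\bigoplus_{\alpha\in I}\cla_\alpha$ be an algebraic direct
sum of full matrix algebras, over an arbitrary set $I$, and let $\cla$
be its $C^*$-completion. The letters $F,J,K,\Gamma$ denote finite
subsets of $I$. We write $e_\alpha$ for the unit of $\cla_\alpha$, put
$e_J=\sum_{\alpha\in J}e_\alpha$, and denote the algebraic tensor
product by $\odot$.

For a vector space $E$, a family $X\in\prod_\gamma E\ot\cla_\gamma$ is
{\it finitely supported} if it lies in $E\odot\cla_0$. Identities
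between families are read componentwise. We often omit identity maps
and tensor factors $1$. Thus $\Delta(X)$ means $(\id\ot\Delta)(X)$,
and for a functional $f$ on $\cla_0$, $f(X)$ means $(\id\ot f)(X)$.
The latter is a finite sum if $f$ or $X$ is finitely supported. By
$X^{(1)}$ and $X^{(2)}$ we mean $X$ with its $\cla$-leg placed in the
first or the second factor of $\cla\ot\cla$.

\subsection{Local units}
In any $C^*$-algebra,
\begin{equation}\label{unit}
0\le u\le v\le 1\ \mbox{ and }\ uc=c\quad\Longrightarrow\quad vc=c,
\end{equation}
because $0\le c^*(1-v)c\le c^*(1-u)c=0$.

\section{Preliminaries on discrete quantum groups}
The facts recalled in this section are standard; see \cite{van},
\cite{er}, \cite{kus}.

\subsection{Definition}
The algebra $\cla$ is a {\it discrete quantum group} if it carries a
coassociative $*$-homomorphism $\Delta:\cla\to\clm(\cla\ot\cla)$ such
that
\begin{equation}\label{galois}
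a\ot b\mapsto\Delta(a)(1\ot b),\qquad
a\ot b\mapsto(a\ot1)\Delta(b)
\end{equation}
are bijections of $\cla_0\odot\cla_0$. Consequently, when two of
$\alpha,\beta,\gamma$ are fixed,
$\Delta(e_\alpha)(e_\beta\ot e_\gamma)$ vanishes for all but finitely
many values of the third, and the sum of these projections over
$\alpha$ is $e_\beta\ot e_\gamma$. There is a bijective antipode $S$
on $\cla_0$, which reverses products and coproducts. The counit
$\epsilon$ is evaluation at a one-dimensional summand, whose unit is
denoted by $h_0$.

\subsection{Invariant functionals and the modular element}
There is a positive functional $\phi$ on $\cla_0$ with
$(\id\ot\phi)\Delta(a)=\phi(a)1$ and $\phi(h_0)=1$. The functional
$\psi=\phi\circ S$ is positive and satisfies
$(\psi\ot\id)\Delta(a)=\psi(a)1$. There is a positive invertible
$\theta\in\prod_\alpha\cla_\alpha$ with
$$\Delta(\theta)=\theta\ot\theta,\quad S(\theta)=\theta^{-1},\quad
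\phi(\theta a)=\phi(a\theta),\quad\psi(a)=\phi(\theta^2a).$$
We shall work with the hermitian functional lying halfway between
them,
$$\tau(a)=\phi(\theta a)=\psi(\theta^{-1}a).$$
It is $S$-invariant, since
$\tau(S(a))=\phi(S(a\theta^{-1}))=\tau(a)$. Invariance of $\phi$,
applied to $\theta a$, and of $\psi$, applied to $\theta^{-1}a$, gives
\begin{equation}\label{inv}
(\tau\ot\tau)\big((b\ot1)\Delta(a)\big)=\phi(b)\tau(a),\qquad
(\tau\ot\id)\Delta(a)=\tau(a)\theta .
\end{equation}

\subsection{Representations and the dual}
The finitely supported functionals on $\cla_0$ form a $*$-algebra
$\hat\cla_0$ with unit $\epsilon$, where $fg=(f\ot g)\circ\Delta$ and
$f^*(a)=\overline{f(S(a)^*)}$. It is a dense subalgebra of its full
and reduced completions $\hat\cla$ and $\hat\cla_r$. The formula
$$\check g(a)=g(S^{-1}(a)\theta)$$
defines an anti-automorphism $g\mapsto\check g$ of the algebra
$\hat\cla_0$, and $\check g(\theta S(a))=g(a)$.

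A {\it representation} on a Hilbert space $\clh$ is a unitary
$U\in\prod_\gamma\clb(\clh)\ot\cla_\gamma$ with
\begin{equation}\label{rep}
\Delta(U)=U^{(1)}U^{(2)},\qquad S(U)=U^*.
\end{equation}
Representations correspond exactly to the unital $*$-representations
$f\mapsto f(U)$ of $\hat\cla_0$. Likewise, the tautological family
$W\in\prod_\gamma\hat\cla_0\ot\cla_\gamma$, defined by $f(W)=f$, is
unitary and satisfies (\ref{rep}).

\section{The assembly map for a proper cocompact action}

\subsection{The assumptions and the map of Goswami and Kuku}
Let $\delta:\clc\to\clm(\clc\ot\cla)$ be an action on a $C^*$-algebra.
The conditions of \cite{GK1} ask for a dense $*$-subalgebra $\clc_0$
such that:
\begin{itemize}
\item[\bf A1] $\delta(c)(c'\ot1)\in\clc_0\odot\cla_0$ for
$c,c'\in\clc_0$;
\item[\bf A2] $\delta(c)(1\ot a)\in\clc_0\odot\cla_0$ for
$c\in\clc_0$, $a\in\cla_0$;
\item[\bf A3] some positive $h\in\clc_0$ has
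$(\id\ot\phi)(\delta(h^2)(c\ot1))=c$ for all $c\in\clc_0$.
\end{itemize}

A cycle $(U,\pi,T)$ for $KK_i^\cla(\clc,\IC)$ consists of a
representation $U$ and a nondegenerate representation $\pi$ of $\clc$
on a separable Hilbert space $\clh$, and a self-adjoint
$T\in\clb(\clh)$. Dropping $\pi$ from the notation, we require that
$UcU^*=\delta(c)$ and that
\begin{equation}\label{cycle}
[T,c],\qquad (T^2-1)c,\qquad c\,[T,f(U)]
\qquad(c\in\clc,\ f\in\hat\cla_0)
\end{equation}
be compact. For $i=0$ there is also a grading, with $U,\pi$ even and
$T$ odd. (The last condition in (\ref{cycle}) is that of \cite{bs}. It
is implied by the version in \cite{GK2}, and agrees with it when
$\clc$ is unital and $\cla$ is finite dimensional.)

Let $\cld$ be $\hat\cla$ or $\hat\cla_r$, and let $\clh_0$ be the span
of $\clc_0\clh$. Goswami and Kuku give $\clh_0$ the right action,
inner product and operator
\begin{equation}\label{GK}
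\xi\cdot g=\check g(U)\xi,\qquad
\langle\xi,\eta\rangle_{\cld}=\tau(U_{\xi\eta}\,\cdot\,),\qquad
T'\xi=\phi(UhThU^*\xi),
\end{equation}
where $g\in\hat\cla_0$ and
$U_{\xi\eta}=\langle\xi,U\eta\rangle$ is a matrix coefficient of $U$.
These are the formulas of \cite[4.2]{GK2}, in which $a\in\cla_0$
stands for the functional $\psi(a\,\cdot\,)$. Their assembly map sends
the cycle to the completion of $(\clh_0,T')$, regarded as a cycle for
$KK_i(\IC,\cld)=K_i(\cld)$. We do not assume that this makes sense; it
will follow from the next subsection.

\subsection{Construction by compression}
On the Hilbert $\cld$-module $\clh\ot\cld$ put $V=UW$, where $U$ acts
on $\clh$ and $W$ acts on $\cld$ by left multiplication. The entries
of $W$ commute with $\clb(\clh)$. Hence $V$ is a unitary satisfying
(\ref{rep}), and $VRV^*=URU^*$ for $R\in\clb(\clh)$. For
$x,y\in\clc_0$, the family $xVy=x\delta(y)V$ is finitely supported by
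the adjoint of A1, so we may define
$$P(x,y)=\tau(xVy)\in\clb(\clh)\odot\hat\cla_0 .$$
Since $S(V)=V^*$ and $\tau\circ S=\tau$, we have
$P(x,y)^*=P(y^*,x^*)$.

\begin{lmma}\label{product}
Let $x,y\in\clc_0$ and $R\in\clb(\clh)$. Then $xUhRhU^*$ is a finite
sum $\sum_jR_jc_j\ot b_j$ with $R_j\in\clb(\clh)$, $c_j\in\clc_0$,
$b_j\in\cla_0$, and for any such expression
$$P(x,h)\,R\,P(h,y)=\sum_j\phi(b_j)R_jP(c_j,y).$$
In particular, $P(x,h)P(h,y)=P(x,y)$.
\end{lmma}

\begin{pf}
We have $xUhRhU^*=x\delta(h)\cdot URU^*\cdot\delta(h)$, which has the
stated form by A1 and A2. By (\ref{rep}),
$$xV^{(1)}hRhV^{(2)}y=(xVhRhV^*)^{(1)}\,\Delta(V)\,y
=\sum_jR_j\,(b_j\ot1)\,\Delta(c_jVy).$$
Now apply $\tau\ot\tau$ and use (\ref{inv}). For $R=1$, write
$x\delta(h^2)=\sum_jc_j\ot b_j$; then $\sum_j\phi(b_j)c_j=x$ by the
adjoint of A3.
\end{pf}

\begin{thm}\label{assembly}
The operator $p=P(h,h)$ is a projection, and
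$$\mu^\clc[U,\pi,T]=[\,p(\clh\ot\cld),\ pTp\,]$$
defines a homomorphism $KK_i^\cla(\clc,\IC)\to K_i(\cld)$, independent
of the choice of $h\in\clc_0$.
\end{thm}

\begin{pf}
We have just shown that $p^*=p=p^2$. Each
$P(x,y)=\tau(x\delta(y)UW)$ is a finite sum of operators $cf(U)\ot g$
with $c\in\clc_0$ and $f,g\in\hat\cla_0$. So by (\ref{cycle}),
$[T,P(x,y)]$ and $(T^2-1)P(x,y)$ are compact on $\clh\ot\cld$. Thus
$(pTp)^2-p$ is compact and we have a cycle, graded if $i=0$.

The construction preserves direct sums. It applies unchanged when
$\clh$ is a Hilbert $C[0,1]$-module and commutes with evaluation at
points, so it preserves homotopies. If $h'$ also satisfies A3, then by
Lemma \ref{product}, $P(h',h)$ is a partial isometry from $p$ to
$P(h',h')$. It commutes with $T$ modulo compact operators, so the two
classes agree.
\end{pf}

Note that $p$ depends only on $U$ and $\pi(h)$. Hence, for an
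equivariant surjection $q:\clc\to\clc'$ between algebras satisfying
A1--A3, with cut-off elements $h$ and $q(h)$,
\begin{equation}\label{natural}
\mu^{\clc}\circ q^*=\mu^{\clc'}.
\end{equation}

\begin{ppsn}\label{same}
The cycle in Theorem \ref{assembly} is the completion of (\ref{GK}).
Thus $\mu^\clc$ is the assembly map of Goswami and Kuku.
\end{ppsn}

\begin{pf}
For $\zeta\in\clh_0$ put $Z=hV(\zeta\ot1)$ and $\Sigma\zeta=\tau(Z)$,
so that $\Sigma(y\eta)=P(h,y)(\eta\ot1)$. By Lemma \ref{product},
$\Sigma$ maps into $p(\clh\ot\cld)$ and preserves inner products:
$$\langle\Sigma(x\xi),\Sigma(y\eta)\rangle
=\langle\xi\ot1,P(x^*,y)(\eta\ot1)\rangle
=\tau(U_{x\xi,y\eta}W)=\langle x\xi,y\eta\rangle_\cld .$$
By A2, $\clh_0$ is stable under every $f(U)$. Applying
$\tau\ot\check g$ to the identity
$hV^{(1)}U^{(2)}(\zeta\ot1)=\Delta(Z)W^{(2)*}$ and using (\ref{inv}),
we get
$$\Sigma(\zeta\cdot g)=(\Sigma\zeta)\,\check g(\theta S(W))
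=(\Sigma\zeta)g.$$
So $\Sigma$ is a module map. Its range contains
$\Sigma(h\eta)g=p(\eta\ot g)$ and is therefore dense. Finally, take
$R=T$ and $y=h$ in Lemma \ref{product}. Then
$T'x^*\xi=\sum_j\overline{\phi(b_j)}\,c_j^*R_j^*\xi$, and the adjoint
of the formula in the lemma, applied to $\xi\ot1$, reads
$pT\,\Sigma(x^*\xi)=\Sigma(T'x^*\xi)$.
\end{pf}

\subsection{Example : finite dimensional quantum groups}
If $\cla$ is finite dimensional, the trivial action on $\IC$ satisfies
A1--A3 with $h=\phi(1)^{-1/2}$, and
$\hat\cla_0=\hat\cla=\hat\cla_r$ is a finite sum of matrix algebras.

\begin{ppsn}\label{point}
In this case $\mu^\IC:KK_i^\cla(\IC,\IC)\to K_i(\hat\cla)$ is an
isomorphism.
\end{ppsn}

\begin{pf}
By (\ref{cycle}), a cycle is just a unital Fredholm module over
$\hat\cla$, and the same holds for homotopies. So the domain is
$KK_i(\hat\cla,\IC)$, and both sides vanish for $i=1$. For $i=0$, the
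domain is free abelian on the simple left $\hat\cla$-modules $\clh$
(evenly graded, with $T=0$), and the target is free abelian on the
simple right modules. The inner product in (\ref{GK}) is definite,
since $\langle\xi,\xi\rangle_\cld(h_0)=\|\xi\|^2$. Hence $\mu^\IC$
sends $\clh$ to $\clh$ itself, made into a right module through the
anti-automorphism $g\mapsto\check g$. This is a bijection between the
two bases.
\end{pf}

\section{The Baum-Connes maps}

\subsection{Formulation}
For a linear map $\lambda$ on $\cla_0$ and $n\ge0$, put
$\lambda_n=(\lambda\ot\id)\circ\Delta^n$, where $\Delta^n$ is the
iterated coproduct with $n+1$ legs. This is read componentwise in the
last $n$ legs, and $\lambda_0=\lambda$.

\begin{dfn}[\cite{GK2}]
For a finite set $F\subseteq I$, $\cle_F$ is the universal
$C^*$-algebra generated by the range of a linear map $\lambda$ on
$\cla_0$ such that
\begin{itemize}
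\item[(i)] $\lambda$ is completely positive;
\item[(ii)]
$\lambda_n(a)\lambda_n(x_1)\cdots\lambda_n(x_k)\lambda_n(b)=0$ for all
$n,k\ge0$ and $x_j\in\cla_0$, provided that $\Delta(a)(e_F\ot b)=0$;
\item[(iii)] $\sum_\alpha\lambda(e_\alpha)\lambda(a)=\lambda(a)$ for
every $a\in\cla_0$.
\end{itemize}
\end{dfn}

Put $u_J=\lambda(e_J)$. By (ii), only finitely many terms in (iii) are
nonzero. So each polynomial $x$ in the generators has $u_Kx=x$ for
large $K$, whence $x^*u_Jx\le x^*u_Kx=x^*x$ and $u_J\le1$. Thus
$\lambda$ is contractive in every realization of (i)--(iii), and the
universal algebra exists.

We say that $c\in\cle_F$ is {\it supported in $J$} if it belongs to
the $C^*$-subalgebra
$$\clc_J=\{c\in\cle_F:\ u_Jc=c=cu_J\}.$$
By (\ref{unit}) these algebras increase with $J$. Their union $\clc_0$
contains the generators, so it is a dense $*$-subalgebra. Moreover,
\begin{equation}\label{disjoint}
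\clc_J\,\clc_K=0\quad\mbox{if }J\cap K=\emptyset,
\end{equation}
since for $c\in\clc_K$ we then have $u_Jc=u_{J\cup K}c-u_Kc=0$.

\begin{ppsn}
There is an action $\delta$ of $\cla$ on $\cle_F$ with
$\delta\circ\lambda=(\lambda\ot\id)\circ\Delta$.
\end{ppsn}

\begin{pf}
Fix $\gamma\in I$ and put
$\tilde\lambda(a)=(\lambda\ot\id)(\Delta(a)(1\ot e_\gamma))$. This map
is completely positive, and its relation (ii) for $n$ is a component
of that of $\lambda$ for $n+1$. Given $a$, choose $K$ with
$\tilde\lambda(a)\in\clc_K\ot\cla_\gamma$. For large $J$ we have
$u_K\ot e_\gamma\le\tilde\lambda(e_J)\le1$, so (iii) follows from
(\ref{unit}). Universality gives homomorphisms
$\delta_\gamma:\cle_F\to\cle_F\ot\cla_\gamma$, and we set
$\delta=(\delta_\gamma)_\gamma$.

Coassociativity and $(\id\ot\epsilon)\delta=\id$ hold on the
generators, hence everywhere. By (\ref{galois}) and induction on the
length of words in the generators, $\delta(\cle_F)(1\ot\cla)$ spans a
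dense subspace of $\cle_F\ot\cla$.
\end{pf}

\begin{thm}\label{proper}
This action satisfies A1, A2 and A3, with $\clc_0=\bigcup_J\clc_J$ and
$h=\lambda(h_0)^{1/2}$.
\end{thm}

\begin{pf}
Let $J\gamma^{-1}$ denote the finite set of $\beta\in I$ with
$\Delta(e_J)(e_\beta\ot e_\gamma)\ne0$. By its definition,
$$\Delta(e_J)(1\ot e_\gamma)\le e_{J\gamma^{-1}}\ot e_\gamma .$$
Applying $\lambda\ot\id$ gives
$\delta_\gamma(u_J)\le u_{J\gamma^{-1}}\ot e_\gamma\le1$. If
$c\in\clc_J$, then $\delta_\gamma(u_J)$ is a left unit for
$\delta_\gamma(c)$ and $\delta_\gamma(c^*)$. So (\ref{unit}) shows
that the action translates supports:
$$\delta_\gamma(\clc_J)\subseteq\clc_{J\gamma^{-1}}\ot\cla_\gamma .$$
This is A2. A given $K$ meets $J\gamma^{-1}$ for only finitely many
$\gamma$, so A1 follows by (\ref{disjoint}).

Each $\clc_J$ is a $C^*$-algebra, so $h\in\clc_0$. The elements
$a_\Gamma=(\id\ot\phi)(\Delta(h_0)(1\ot e_\Gamma))$ of $\cla_0$ are
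positive and increase with $\Gamma$. By invariance of $\phi$, each of
their components is eventually $1$. Given $c\in\clc_K$, we therefore
have $u_K\le\lambda(a_\Gamma)\le1$ for large $\Gamma$, and then A1 and
(\ref{unit}) give
$(\id\ot\phi)(\delta(h^2)(c\ot1))=\lambda(a_\Gamma)c=c$.
\end{pf}

If $F\subseteq F'$, every relation of $\cle_{F'}$ holds in $\cle_F$.
So there is an equivariant surjection $\cle_{F'}\to\cle_F$ which
preserves $\lambda$, and hence $h$. By (\ref{natural}), the maps
$\mu^{\cle_F}$ pass to the direct limit. Taking $\cld=\hat\cla$ and
$\cld=\hat\cla_r$, we obtain $\mu_i$ and $\mu_i^r$. This proves part
(a) of the Main Theorem.

\begin{rmrk}\label{root}\rm
The proof in \cite{GK2} takes the polynomials in the generators for
$\clc_0$, and $\lambda(h_0)$ for $h$. That normalizes $h$ rather than
$h^2$, and in general no polynomial satisfies A3. For example, let
$\cla=C_0(\mathbb Z)$ and $F=\{0,\pm1\}$, and send the generators to
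the piecewise linear hat functions on $\mathbb R$. A positive
polynomial $h$ becomes a real, continuous, piecewise polynomial
function of compact support. The equation $\sum_nh(t+n)^2=1$ forces
every piece to be constant, hence zero, which is absurd. So $\clc_0$
has to be enlarged.
\end{rmrk}

\subsection{The classical case and the finite dimensional case}
Let $G$ be a discrete group, countable as usual in the classical
conjecture. For a finite symmetric $F\subseteq G$ containing the
identity, let $X_F$ be the Rips complex, whose simplices are the
finite sets in which all pairs satisfy $st^{-1}\in F$. The domain of
the classical Baum-Connes map is $\varinjlim KK_i^G(C_0(X_F),\IC)$.

Cuntz considers the universal $C^*$-algebra with positive generators
$z_s$, $s\in G$, and relations
\begin{equation}\label{cuntzrel}
z_sz_{t_1}\cdots z_{t_k}z_t=0\quad(k\ge0,\ st^{-1}\notin F),\qquad
\sum_sz_sz_t=z_t .
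\end{equation}
Its abelianization is $C_0(X_F)$. The result we need from \cite{cuntz}
is that the abelianization maps $q_F$ induce an isomorphism on
$\varinjlim_FKK_i^G(\,\cdot\,,\IC)$.

\begin{ppsn}
For $\cla=C_0(G)$, this isomorphism identifies $\mu_i^r$ with the
classical Baum-Connes map. Hence part (b) of the Main Theorem holds.
\end{ppsn}

\begin{pf}
The condition $\Delta(a)(e_F\ot b)=0$ says that $st^{-1}\notin F$
whenever $a(s)b(t)\ne0$. It is unchanged when $a$ and $b$ are
translated on the right by the same element, and the components of
$\Delta^n$ are right translations. So (i)--(iii) reduce to
(\ref{cuntzrel}) for the positive elements $z_s=\lambda(e_s)$. By
(\ref{natural}), $\mu^{\cle_F}\circ q_F^*=\mu^{C_0(X_F)}$. The latter
is the classical assembly map, since $p=\sum_ghU_gh\ot g$ is the usual
cut-off projection.
\end{pf}

It remains to prove part (c).

\begin{thm}\label{finite}
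If $\cla$ is finite dimensional, then $\mu_i=\mu_i^r$ is an
isomorphism for $i=0,1$.
\end{thm}

\begin{pf}
The direct limit is attained at $F=I$. There relation (ii) is vacuous,
because $\Delta(a)(1\ot b)=0$ forces $a=0$ or $b=0$. So $\cle_I$ is
universal for unital completely positive maps on $\cla$. In
particular, the invariant state $\omega=\psi/\psi(1)$ gives an
equivariant character $\chi$ of $\cle_I$, with
$\chi(h)=\phi(1)^{-1/2}$. By (\ref{natural}) and Proposition
\ref{point}, $\mu_i\circ\chi^*=\mu^\IC$ is bijective. It therefore
suffices to show that $\chi^*$ is onto.

A cycle over $\cle_I$ is a cycle $(U,T)$ over $\IC$ together with a
unital completely positive map $\Lambda:\cla\to\clb(\clh)$ such that
$U\Lambda(a)U^*=(\Lambda\ot\id)\Delta(a)$ and $[T,\Lambda(a)]$ is
compact for all $a$. These maps form a convex set containing
$\omega(\cdot)1$. The segment from $\Lambda$ to $\omega(\cdot)1$
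defines a homomorphism $\cle_I\to C([0,1],\clb(\clh))$, and so a
homotopy from the given cycle to $\chi^*(U,T)$.
\end{pf}

\begin{thebibliography}{99}

\bibitem{bs} S. Baaj and G. Skandalis, $C^*$-alg\`ebres de Hopf et
th\'eorie de Kasparov \'equivariante, {\it K-Theory} {\bf 2} (1989),
683--721.

\bibitem{bch} P. Baum, A. Connes and N. Higson, Classifying space for
proper actions and $K$-theory of group $C^*$-algebras, in {\it
$C^*$-algebras: 1943--1993}, Contemp. Math. {\bf 167}, Amer. Math.
Soc., 1994.

\bibitem{cuntz} J. Cuntz, Noncommutative simplicial complexes and the
Baum-Connes conjecture, {\it Geom. Funct. Anal.} {\bf 12} (2002),
307--329; arXiv:math/0103219.

\bibitem{er} E. G. Effros and Z.-J. Ruan, Discrete quantum groups I.
The Haar measure, {\it Internat. J. Math.} {\bf 5} (1994), 681--723.

\bibitem{GK1} D. Goswami and A. O. Kuku, Towards the Baum-Connes'
analytical assembly map for the actions of discrete quantum groups,
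arXiv:math/0207303.

\bibitem{GK2} D. Goswami and A. O. Kuku, A complete formulation of
Baum-Connes' conjecture for the action of discrete quantum groups,
arXiv:math/0310470.

\bibitem{kus} J. Kustermans, The analytic structure of algebraic
quantum groups, {\it J. Algebra} {\bf 259} (2003), 415--450.

\bibitem{land} M. Land, The analytical assembly map and index theory,
arXiv:1306.5657.

\bibitem{mn} R. Meyer and R. Nest, An analogue of the Baum-Connes
isomorphism for coactions of compact groups, {\it Math. Scand.}
{\bf 100} (2007), 301--316.

\bibitem{val} A. Valette, {\it Introduction to the Baum-Connes
Conjecture}, Birkh\"auser, 2002.

\bibitem{van} A. Van Daele, Discrete quantum groups, {\it J. Algebra}
{\bf 180} (1996), 431--444.

\bibitem{ver} R. Vergnioux, {\it $KK$-th\'eorie \'equivariante et
op\'erateur de Julg-Valette pour les groupes quantiques}, thesis,
Universit\'e Paris 7, 2002.

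\bibitem{voigt} C. Voigt, The Baum-Connes conjecture for free
orthogonal quantum groups, arXiv:0911.2999.

\end{thebibliography}

\end{document}
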